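\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Clean}{\textup{\textsc{Clean}}}
\newcommand{\Exchange}{\textup{\textsc{Exchange}}}
\newcommand{\Share}{\textup{\textsc{Share}}}
\newcommand{\Solve}{\textup{\textsc{Solve}}}

\title{Tight Work Bounds for Asynchronous Do-All\\ with Unknown Message Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Do-All problem, in which $p$ asynchronous processors must perform $t$ tasks and every message is delayed by at most an unknown time $d$. Kowalski and Shvartsman showed that, for $d\le t$, work $\Omega(t+pd\log_{d+1}t)$ is necessary and work $O(t\log p+pd\log(2+t/d))$ is sufficient if every step may broadcast. We close this gap by proving that the optimal work is
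\[
\Theta\bigl(t+pd\,\bigl(\log_{d+1}(t+1)+\log^*p-\log^*(pd/t)\bigr)\bigr).
\]
In particular, neither of the earlier bounds is tight. Our lower bound holds for randomized algorithms. It is matched by a deterministic algorithm that does not know $d$ and sends only polylogarithmically many messages per step.
\end{abstract}

\section{Introduction}
Many distributed computations consist of a large number of independent tasks. For example, a network of machines may search a solution space that has been cut into small pieces. A machine may slow down or stop at any time, so the others must be ready to take over its pieces. However, news about finished pieces takes time to arrive, and a silent machine may be either dead or merely slow. Some tasks are therefore performed many times, and the aim is to keep this waste small.

This situation is captured by the \emph{Do-All} problem~\cite{DHW,GS}, in which $p$ processors must perform each of $t$ tasks at least once. The cost of an algorithm is its \emph{work}, the total number of steps taken by all processors. If messages can be delayed arbitrarily, then every processor can be forced to perform every task. Kowalski and Shvartsman~\cite{KS} therefore measured the work as a function of the largest message delay $d$, which the algorithm does not know. For $d\le t$, they proved a lower bound of $\Omega(t+pd\log_{d+1}t)$ and gave algorithms with work $O(t\log p+pd\log(2+t/d))$ that broadcast after every task.

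These results leave two questions. What is the optimal work, and can it be attained with few messages? We answer both.

\subsection{Our results}
For $1\le d\le t$, define
\[
W^*=t+pd\,\bigl(\log_{d+1}(t+1)+\log^*p-\log^*(pd/t)\bigr).
\]
We show that the optimal work is $\Theta(W^*)$ for all values of the parameters. Table~\ref{tab} compares our results with the previous ones.

For unrestricted communication, we first prove that the permutation algorithm of~\cite{KS}, with suitable permutations, has work $O(W^*)$ (Theorem~\ref{thm:upper}). We then prove that every randomized algorithm has expected work $\Omega(W^*)$ (Theorem~\ref{thm:lower}). For example, when $d=p$ and $t=p^2$, the known bounds were $\Omega(t)$ and $O(t\log p)$, and the answer is $\Theta(t\log^*p)$.

Next, we construct a deterministic algorithm with work $O(W^*)$ that sends only $\log^{O(1)}(p+t)$ messages per step (Theorem~\ref{thm:main}). If $t\le p$ and $d$ is at least a large constant times $\log(t+1)$, then no deterministic work-optimal algorithm can reduce its total number of messages by more than a polylogarithmic factor (Theorem~\ref{thm:msg}). As in~\cite{KS}, our deterministic algorithms use tables whose existence is shown by the probabilistic method.

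\begin{table}[t]
\centering
\caption{Bounds for Do-All with $p$ processors, $t$ tasks, and unknown delay $d\le t$.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
\toprule
 & lower bound on work & upper bound on work & messages per step\\
\midrule
\cite{KS} & $\Omega(t+pd\log_{d+1}t)$ & $O(t\log p+pd\log(2+t/d))$ & $p-1$\\
this paper & $\Omega(W^*)$ (Thm.~\ref{thm:lower}) & $O(W^*)$ (Thms.~\ref{thm:upper} and~\ref{thm:main}) & $\log^{O(1)}(p+t)$ (Thm.~\ref{thm:main})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
Dwork et al.~\cite{DHW} introduced Do-All for synchronous processors with crashes. In that model, Chlebus et al.~\cite{CGKS} combined task permutations with communication along expanders. Georgiou et al.~\cite{GKS} obtained $O(t+p^{1+\varepsilon})$ work and messages through gossip. We follow them in treating the notification of a processor as one more kind of task. Recently, Fischer and Gelles~\cite{FG} used random covering families to complete $n$ tasks in $O(\log n)$ rounds of an $n$-node congested clique with a constant fraction of crashes. All of these algorithms rely on synchronous rounds. For an overview, see the book by Georgiou and Shvartsman~\cite{GS}.

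The shared-memory version of the problem is known as Write-All~\cite{KanS}. Anderson and Woll~\cite{AW} introduced the analysis of task permutations by their \emph{contention}, and~\cite{KS} extended it to delays. We instead take a union bound over a coarse description of the schedule, an approach related to the derandomization of Alistarh et al.~\cite{ABGG}. Chlebus et al.~\cite{CKS} showed that if all large vertex sets of a graph are joined by edges, then every large set contains a large subset of logarithmic diameter. Our Lemma~\ref{lem:gossip} is a time-ordered version of this fact.

Iterated logarithms arise from the same tower-type growth of redundancy in randomized Do-All against a weakly adaptive adversary~\cite{CK} and in parallel load balancing~\cite{LW}. Georgiou et al.~\cite{GGGK} proved a trade-off between time and messages for asynchronous gossip by isolating processors that send few messages. Theorem~\ref{thm:msg} uses a similar argument.

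\section{Preliminaries}
We write $[k]=\{1,\dots,k\}$ and $\log=\log_2$. The value $\log^*x$ is the number of applications of $\log$ needed to reduce $x$ to at most $1$. In particular, $\log^*x=0$ for $x\le1$.

The processors are $[p]$ and the tasks are $[t]$. In each time unit, an adversary chooses a set of processors, each of which takes one atomic \emph{step}. In a step, a processor receives its delivered messages, computes locally, performs at most one task, and sends messages to other processors. Sending to oneself is regarded as local computation. A message sent at time $\tau$ is received no later than the recipient's first step at a time at least $\tau+d$. The algorithm knows $p$ and $t$, but not $d$. The adversary may stop scheduling a processor forever, which models a crash. If the algorithm is randomized, the adversary may see what the next step of a processor would do before scheduling it.

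A processor may halt only when all tasks have been performed. The \emph{work} is the total number of steps that the processors take until they halt, including idle steps. In~\cite{KS}, the count stops as soon as one processor knows that all tasks are done. Our bounds hold under either convention. Every processor in our algorithms halts after $O(t)$ steps, so the optimal work for $d>t$ is $\Theta(pt)$, as for $d=t$. We thus assume $d\le t$.

A task is \emph{open} for a processor if the processor does not know that it has been performed. We regard the content of a message as known to its recipient from $d$ time units after sending, if not earlier, since the recipient will read it before acting again.

\subsection{A deletion game}
Fix permutations $\pi_1,\dots,\pi_p$ of $[t]$. A \emph{move} on a set $V\subseteq[t]$ is given by nonnegative integers $(n_1,\dots,n_p)$, and its \emph{weight} is $\sum_in_i$. Simultaneously for all $i$, it deletes the first $n_i$ elements of $V$ in the order $\pi_i$ (all of $V$ if $n_i\ge|V|$). We call a nonempty set $V$ \emph{admissible} if $V=[t]$ or $(t+1)^{|V|}\le2^p$. Define
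\[
r(u,d)=1+\frac{u}{pd}+\log_{d+1}u+\max\{0,\ \log^*p-\log^*(pd/u)\}.
\]
Note that $pd\cdot r(t,d)=O(W^*)$.

\begin{lemma}\label{lem:game}
There is a constant $C$ such that independent uniformly random permutations satisfy the following with probability at least $1-e^{-p}$. For every integer $d\ge1$ and every admissible $V$, every sequence of at least $6r(|V|,d)$ moves of weight $Cpd$ empties $V$.
\end{lemma}
\begin{proof}
Let $C$ be a large multiple of $32$ and let $w=Cpd$. Fix $d$, the initial set $V$, and the sequence of vectors. Each move reveals only the elements that it deletes. Hence, conditioned on the earlier moves, the orders induced on the current set are independent and uniform.

Let $u\ge1$ be the current size and let $\rho=w/u$. We call the next move \emph{successful} if it empties the set, or if
\begin{itemize}
\item[(a)] $\rho<8$ and it deletes more than $w/32$ elements, or
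\item[(b)] $\rho\ge8$ and it leaves fewer than $\delta u$ elements, where $\delta=\max\{2^{-\rho},(d+1)^{-1/2}\}$.
\end{itemize}
We bound the probability of failure. We may assume that $n_i<u$ for all $i$. Then all deleted elements lie in a fixed set of size $s$ with probability at most $(s/u)^w$. If $\rho<8$, take $s=w/32<u/4$. The move fails with probability at most
\[
\binom us(s/u)^w\le e^s4^{-(w-s)}\le e^{-w}.
\]
If $\rho\ge8$, take $s=\lceil\delta u\rceil$. The move fails with probability at most
\[
\binom us(1-s/u)^w\le(e2^\rho)^se^{-\rho s}\le e^{-\rho s/8}\le e^{-\delta w/8}.
\]
Both bounds are at most $\eta=e^{-Cp\sqrt d/12}$.

Next, we count the successful moves that do not empty the set. At most $|V|/(pd)$ are of type (a), and at most $2\log_{d+1}|V|$ are of type (b) with $\delta=(d+1)^{-1/2}$. Each remaining one raises $\rho$ to at least $2^\rho$, and so increases $\log^*\rho$. The value $\rho$ never decreases and is initially at least $pd/|V|$. Moreover, a move with $\rho\ge p$ empties the set, because some $n_i$ is at least $w/p\ge u$. Thus, the total count is at most $k=\lceil2r(|V|,d)\rceil$.

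Consequently, if the first $2k\le6r(|V|,d)$ moves do not empty $V$, then at least $k$ of them fail. This has probability at most $(4\eta)^k$. There are at most $2^{p+1}$ admissible sets and at most $\binom{w+p}{p}\le(e(Cd+1))^p$ vectors per move. For sufficiently large $C$,
\[
2^{p+1}\bigl(4\eta\,(e(Cd+1))^{2p}\bigr)^k\le e^{-10p\sqrt d}.
\]
The sum of the right-hand side over $d\ge1$ is at most $e^{-p}$.
\end{proof}

From now on, $\pi_1,\dots,\pi_p$ have the property in Lemma~\ref{lem:game}.

\section{Unrestricted Communication}
In this section, we determine the optimal work when a step may send any number of messages.

\subsection{Algorithm}
Algorithm~\ref{alg:basic} is the permutation algorithm of~\cite{KS}. The idea of our analysis is that a processor can run ahead of the common knowledge for only $d$ time units. Hence, every $O(pd)$ steps realize one move of the deletion game. We state this in a form that will be reused later.

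\begin{algorithm}[ht]
\caption{Permutation algorithm for processor $i$}\label{alg:basic}
\While{some task is open}{
Perform the first open task in $\pi_i$ and send its name to all processors\;}
\end{algorithm}

\begin{lemma}\label{lem:steps}
Let $V$ be admissible. Consider a collection of steps in each of which the acting processor $i$ performs its first open task of $V$ in the order $\pi_i$. Suppose that every task known to be done by the acting processor after such a step is known to be done by all processors $d$ time units later. Then the collection has $O(pd\cdot r(|V|,d))$ steps.
\end{lemma}
\begin{proof}
Divide time into epochs. An epoch runs until it contains at least $Cpd$ steps of the collection, and then continues for $d$ more time units. It thus contains at most $(C+2)pd$ such steps.

Suppose that, at the start of an epoch, all processors know that $V\setminus V'$ is done. Initially this holds for $V'=V$. Each step of processor $i$ in the collection lengthens the initial segment of $V'$, in the order $\pi_i$, that $i$ knows to be done. Let $n_i$ be the number of its steps in the first part of the epoch, and decrease these numbers so that they sum to $Cpd$. At the start of the next epoch, the supposition holds for the set obtained from $V'$ by the move $(n_1,\dots,n_p)$. By Lemma~\ref{lem:game}, only $O(r(|V|,d))$ epochs contain steps of the collection.
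\end{proof}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:basic} has work $O(W^*)$ for every $d$.
\end{theorem}
\begin{proof}
Every task known to be done has already been announced to all processors by the processor that performed it. Thus, Lemma~\ref{lem:steps} applies with $V=[t]$. Each processor takes at most one further step, in which it halts.
\end{proof}

\begin{remark}
No table is needed if each processor chooses its permutation privately at random. The expected work is then $O(W^*+e^{-p}pt)=O(W^*)$, even if the adversary knows all random choices in advance.
\end{remark}

\subsection{Lower bound}
The first two terms of $W^*$ form the lower bound of~\cite{KS}, and we include a short proof for completeness. The third term has a different cause. A task attempted by $\rho$ processors survives with probability $2^{-\rho}$ when a random half of the processors sleep. Hence, the number of processors per remaining task can grow by only one exponentiation in $d$ time units.

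\begin{theorem}\label{thm:lower}
For every randomized algorithm, even one that knows $d$, some adversary forces expected work $\Omega(W^*)$.
\end{theorem}
\begin{proof}
It suffices to force each term separately. The work is clearly at least $t$. Our adversaries use rounds of $d$ time units and deliver messages only between rounds. Given the history and the random bits, let $J_i$ be the set of tasks that processor $i$ would perform if it took all $d$ steps of the current round. Then $|J_i|\le d$, and $J_i$ does not depend on which other processors run in this round.

A processor that has received nothing cannot halt before performing all $t\ge d$ tasks, since it might be alone. Running all processors in the first round therefore forces work $pd$.

Next, let $K=\lfloor\log_{2d}t\rfloor$ and start with a set $U$ of $(2d)^K$ tasks. In each of $K$ rounds, replace $U$ by a uniformly random subset of size $|U|/(2d)$. Run each processor until the round ends or it is about to perform a task of the new set $U$. No task of $U$ is performed, so nobody halts. Each processor takes all $d$ steps with probability at least $1/2$. The expected work is thus at least $pdK/2$. Together with the bound $pd$, this gives $\Omega(pd\log_{d+1}(t+1))$.

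It remains to force $\Omega(pd\lambda)$, where $\lambda=\log^*p-\log^*(pd/t)$. By the bound $pd$, we may assume that $\lambda$, and hence $p$, is large. Let $\rho_0=\max\{1,pd/t\}$ and $\rho_{k+1}=32^{\rho_k}$, and now let $K$ be the least index with $\rho_K>(\log p)/8$. We have $\log^*\rho_{k+1}\le\log^*\rho_k+4$ and $\log^*p\le\log^*\rho_K+4$. Hence, $\lambda/4-1\le K\le\log p$.

In each round, each processor independently takes either $d$ steps or no step, with probability $1/2$ each. Suppose that $u\ge pd/\rho$ tasks are unperformed after $k<K$ rounds, where $\rho=\rho_k$. This holds for $k=0$. At least $u/2$ of these tasks belong to at most $2\rho$ of the sets $J_i$. Let $X$ be the number of such tasks that remain unperformed after the next round. Then $\mathbb E[X]\ge4^{-\rho}u/2$. Each such task shares a set $J_i$ with at most $2\rho d$ tasks, so $\operatorname{Var}(X)\le2\rho d\,\mathbb E[X]$. By Chebyshev's inequality,
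\[
\Pr\bigl[X<\mathbb E[X]/2\bigr]\le\frac{8\rho d}{\mathbb E[X]}\le\frac{16\rho^24^\rho}{p}\le\frac{\log^2p}{p^{3/4}}.
\]
Outside this event, $X\ge pd/(\rho4^{\rho+1})\ge pd/\rho_{k+1}$. Therefore, with probability at least $3/4$, some task is unperformed after $K$ rounds and nobody has halted. The number of scheduled steps has mean $pdK/2$ and is at most $pdK$. Thus, the expected work is at least $pdK/4=\Omega(pd\lambda)$.
\end{proof}

\section{Polylogarithmic Communication}
In this section, we attain the same work with polylogarithmically many messages per step. Let $\ell=\Theta(\log(p+t))$ be a power of two that is at least $1+\log(p+t)$ and at least a sufficiently large constant. We may assume $p>\ell^{108}$, since otherwise Algorithm~\ref{alg:basic} suffices. We make no attempt to optimize the exponents.

\subsection{Algorithms}
Each processor alternates between a \emph{sparse thread} and a \emph{dense thread}. The threads keep separate knowledge, and the processor halts as soon as one of them has no open task. To the other thread, this looks like a crash. The dense thread has optimal work except on a set $H$ of $O(p/\ell^5)$ processors. The sparse thread pays a polylogarithmic factor on the delay, but we use it only to bound the work of $H$.

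\subsubsection*{The sparse thread}
Every message of this thread carries the entire knowledge of its sender. A processor works in \emph{bursts} of increasing length and ends each burst by sending a \emph{report}. We will see that most reports reach most processors. This is not enough, because the uninformed processors might wake up later and repeat the work. The processors therefore also cooperate in sending \emph{notices} to everybody.

Bursts have classes $j=0,1,\dots$. Define
\[
a_j=\lceil p/(2^j\ell^9)\rceil\qquad\text{and}\qquad\mu_j=4\cdot2^j\ell^{10}.
\]

\begin{lemma}\label{lem:sigma}
There are permutations $\sigma_1,\dots,\sigma_p$ of $[p]$ with the following property. Let $j<\ell$, let $X$ be a set of $a_j$ processors, and let $Y\subseteq[p]$. Take the first $\mu_j$ members of $Y$ in $\sigma_i$ for each $i\in X$. Their union contains at least half of $Y$. If $Y=[p]$, it misses fewer than $a_j$ processors.
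\end{lemma}
\begin{proof}
Choose the permutations at random, and write $a=a_j$ and $\mu=\mu_j$. Then $\mu a\ge4\ell p$. We may assume $|Y|>\mu$. A fixed subset containing more than half of $Y$ is missed with probability at most $2^{-\mu a}$, and there are at most $6^p$ choices of $X$, $Y$, and the subset. For $Y=[p]$, a fixed set of size $a$ is missed with probability at most $(1-a/p)^{\mu a}\le e^{-4\ell a}$, and there are at most $p^{2a}$ choices. A union bound over these choices and $j$ completes the proof.
\end{proof}

The knowledge of a processor records performed tasks, bursts that have reported, and notices that have been sent. Its \emph{$j$-count} is the number of bursts of class $j$ recorded as having reported. The \emph{thresholds} are the $O(\ell^4)$ powers of $1+\ell^{-3}$ in $[1,p\ell^5]$. The thread is described in Algorithm~\ref{alg:sparse}. By spreading the messages evenly, it sends $O(\ell^{14})$ messages per step. It halts after $O(t)$ steps and uses only classes $j<\ell$.

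\begin{algorithm}[ht]
\caption{Sparse thread of processor $i$}\label{alg:sparse}
In each of the first $\ell^5$ steps, perform the first open task in $\pi_i$\;
\For{$j=0,1,2,\dots$}{
\For{each of $\ell^5$ bursts of class $j$}{
In each of $2^j$ steps, perform the first open task in $\pi_i$\;
For every threshold $\theta$ not exceeding the current $j$-count, choose the first $\mu_j$ processors in $\sigma_i$ not known to have been sent a $(j,\theta)$-notice\;
During $2^j$ steps, send these $(j,\theta)$-notices and record them\;
Record that this burst has reported, and call the current knowledge its report\;
During $2^j$ steps, send the report to the first $\mu_j$ processors in $\sigma_i$\;}}
\end{algorithm}

Fix an execution and any set $H$ of processors. Let $T$ be the total number of steps of the sparse thread, and let $T_H$ be the number taken by $H$. Let $p_j$ be the number of processors that start class $j$, and let $b_j$ be the number of started bursts of class $j$. A processor takes at least $2^j\ell^5$ steps before starting class $j$. Hence,
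\begin{equation}\label{eq:sums}
\sum_j2^jp_j\le2T/\ell^5\qquad\text{and}\qquad\sum_j2^jb_j\le2T.
\end{equation}

For the next two lemmas, fix a class $j$, write $a=a_j$, and consider only bursts of this class. The \emph{size} of a time interval is the number of bursts of $H$ that lie entirely within it. Let
\[
\nu_j=a\ell^5+p_j+|H|d/2^j.
\]
A \emph{pause} of $d$ time units meets at most $2p_j+|H|d/2^j$ bursts of $H$, and at most $p_j$ bursts end in any time unit. Moreover, any $3a\ell^5$ bursts belong to at least $3a$ processors. Thus, from the front of a sufficiently large interval we can cut off a pause followed by a \emph{layer}, that is, a subinterval containing entire bursts of $3a$ distinct processors. This reduces the size by $O(\nu_j)$.

\begin{lemma}\label{lem:gossip}
There is a constant $c_1$ such that the following holds for every interval $I$ of size at least $c_1\ell\nu_j$. All but fewer than $a$ processors can be designated as \emph{sources}, and all but fewer than $a$ as \emph{sinks}, so that at the end of $I$ every sink knows the report of every burst that a source completed before $I$.
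\end{lemma}
\begin{proof}
Find $2\ell$ layers in $I$, with pauses before, between, and after them. Let $X_1,\dots,X_{2\ell}$ be their sets of $3a$ processors. Draw an arc from each processor $i$ to the first $\mu_j$ processors in $\sigma_i$. By Lemma~\ref{lem:sigma}, there is an arc from any set of $a$ processors to any set of $a$ processors. Because of the pauses, reports completed before $I$ are forwarded along every walk that visits $X_1,\dots,X_{2\ell}$ in order.

Any set $Y$ of $a$ processors reaches more than $2a$ members of $X_1$. If $Y$ reaches more than $2a$ members of $X_h$, then one of its two halves reaches more than $a$ of them. That half reaches more than $2a$ members of $X_{h+1}$. Since $a\le2^{\ell-1}$, some single member of $Y$ reaches at least $a$ members of $X_\ell$. Hence, all but fewer than $a$ processors have this property, and we take them as the sources. Symmetrically, all but fewer than $a$ processors are reached from at least $a$ members of $X_{\ell+1}$, and we take them as the sinks. An arc from $X_\ell$ to $X_{\ell+1}$ completes a walk from any source to any sink.
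\end{proof}

\begin{lemma}\label{lem:all}
There is a constant $c_2$ such that, at the end of every interval $I$ of size at least $c_2(\ell^2\nu_j+b_j/\ell^3)$, the reports of all but at most $a\ell^5$ of the bursts completed before $I$ are known to all processors.
\end{lemma}
\begin{proof}
We use consecutive subintervals of $I$. First apply Lemma~\ref{lem:gossip}. Let $\mathcal K$ be the set of reports of bursts that its sources completed before $I$. It omits at most $a\ell^5$ bursts. Let $F$ be the number of bursts started by the end of this first subinterval, and let $\theta$ be the least power of $1+\ell^{-3}$ greater than $F+a\ell^5$. Any knowledge with $j$-count at least $\theta$ includes the report of a burst that a sink started after the subinterval. It therefore includes $\mathcal K$. Thus, it suffices to show that every processor is sent a $(j,\theta)$-notice.

At least $F-p_j$ bursts have been completed, and $\theta\le F+b_j/\ell^3+2a\ell^5$. After a further subinterval of size $O(\nu_j+b_j/\ell^3)$, at least $\theta+a\ell^5$ bursts have been completed. In particular, $\theta$ is a threshold. Another application of Lemma~\ref{lem:gossip} establishes the following invariant for $Y=[p]$:
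\begin{quote}
All but fewer than $a$ processors have $j$-count at least $\theta$ and know that every processor outside $Y$ has been sent a $(j,\theta)$-notice.
\end{quote}
Now take one layer and then apply Lemma~\ref{lem:gossip}. At least $a$ processors of the layer satisfy the invariant and are sources. The report of each such processor $i$ has $j$-count at least $\theta$. It records notices to all processors outside $Y$ and to the first $\mu_j$ members of $Y$ in $\sigma_i$. All sinks learn these reports. By Lemma~\ref{lem:sigma}, the invariant now holds for a set of size at most $|Y|/2$.

After $\ell$ repetitions, $Y$ is empty, and after one more pause all the notices have arrived. The total size used is $O(\ell^2\nu_j+b_j/\ell^3)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
For every execution and every set $H$, we have $T_H=O(W^*+\ell^5|H|d+T/\ell^2)$.
\end{lemma}
\begin{proof}
Give a burst of class $j$ weight $2^j$. For an interval $I$, call a burst of $H$ within $I$ \emph{lost} if some processor does not know its report at the end of $I$. Apply Lemma~\ref{lem:all} to the shortest suffix of $I$ that has the required size. Whether or not such a suffix exists, at most $O(\ell^2\nu_j+b_j/\ell^3)$ bursts of class $j$ are lost. We use this bound when $a_j\ge2$, in which case $2^ja_j\le2p/\ell^9$. When $a_j=1$, reports are sent directly to all processors, so at most $2p_j+|H|d/2^j$ bursts are lost. By~\eqref{eq:sums}, the total lost weight in any interval is at most
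\[
\Lambda=c_3\bigl(p/\ell+\ell^3|H|d+T/\ell^3\bigr)
\]
for a constant $c_3$.

Let $d'=\lceil t/(p\ell)\rceil$ and $w=Cpd'$. Divide time into epochs, ending each as soon as it contains bursts of $H$ of total weight at least $w+\Lambda$. Suppose that all processors know at the start of an epoch that $[t]\setminus V$ is done. Let $n_i$ be the total weight of the bursts of $i\in H$ in this epoch that are not lost. The last of their reports shows that the first $n_i$ elements of $V$ in $\pi_i$ are done. Since $\sum_in_i\ge w$, each complete epoch realizes a move of weight $w$. By Lemma~\ref{lem:game}, after $O(r(t,d'))=O(\ell)$ epochs, every processor halts at its next sparse step.

By~\eqref{eq:sums}, the bursts that $H$ starts during one epoch have weight $O(w+\Lambda)$. Including the initial $\ell^5$ steps of each processor, we obtain
\[
T_H=O\bigl(\ell^5|H|+w\cdot r(t,d')+\ell\Lambda\bigr).
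\]
If $d'>1$, then $w=O(t/\ell)$ and $w\cdot r(t,d')=O(t)$. If $d'=1$, then $w\cdot r(t,1)=O(t+p\log(t+1))$, because $\log^*p\le\max\{\log^*t,\log^*(p/t)\}+2$. This is $O(W^*)$ since $d\ge\log(d+1)$.
\end{proof}

\subsubsection*{The dense thread}
The intuition is as follows. With $R^{O(1)}$ messages per processor and round, it takes about $\log_Rp$ rounds to spread information. We cannot afford to do this every time the number of open tasks drops by a factor of $R$. Instead, we first use recursion to reduce the number of open tasks to about the square root of the number of processors. The resulting surplus of processors then allows a single pass through a butterfly network to collect the information and perform the missing tasks on the way.

Add processors that never take a step so that the total number is a power of two $P<2p$. Let $\gamma=\ell^{-6}$ and $z=\ell^{37}$. A \emph{team} is an aligned block of $z$ processors, and a \emph{group of order $h$} is an aligned block of $2^h$ teams. Each team uses $z$ permutations of $[t]$, its \emph{team orders}, obtained from Lemma~\ref{lem:game} with $z$ in place of $p$. If $t>P/z$, the \emph{prefix} of processor $i\in[p]$ is the set of the first $\lceil t\ell^{44}/p\rceil$ tasks in $\pi_i$.

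\begin{lemma}\label{lem:cover}
\textup{(a)} For every $M\ge1$, there are sets $S^M_1,\dots,S^M_M\subseteq[t]$ such that each task lies in at most $\ell^8$ of them, and any union of at least $\gamma M/2$ of them misses at most $M$ tasks.

\textup{(b)} If $t>P/z$, the permutations $\pi_i$ can be chosen so that, in addition, each task lies in at most $12\ell^{44}$ prefixes, and any union of $\gamma P/2$ prefixes misses at most $P/z$ tasks.
\end{lemma}
\begin{proof}
For (a), let each task choose $\ell^8$ indices independently and uniformly. A fixed collection of at least $\gamma M/2$ sets misses $M+1$ given tasks with probability at most $e^{-\ell^2(M+1)/2}$. There are at most $2^Mt^{M+1}\le2^{\ell(M+1)}$ choices.

For (b), take the $\pi_i$ at random. A task lies in at most $2\ell^{44}$ prefixes in expectation, so a Chernoff bound gives the first claim with probability at least $1-t2^{-12\ell^{44}}$. One prefix misses $P/z$ given tasks with probability at most $e^{-\ell^{44}/z}$. Thus, $\gamma P/2$ prefixes miss them with probability at most $e^{-\ell P/2}$, and there are at most $2^pt^{P/z}\le4^P$ choices. Both claims and the property in Lemma~\ref{lem:game} hold together with positive probability.
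\end{proof}

Let $R\ge\ell^{36}$ be a power of two. On a set $G$ of processors whose size is a power of two, fix a $\Delta$-regular multigraph with $\Delta\le R^3$ whose nontrivial eigenvalues have absolute value at most $\Delta/R$. If $|G|\le R^3$, take the complete graph with loops. Otherwise, take a Cayley graph of $\mathbb F_2^{\log|G|}$ with $R^3$ random generators, as in~\cite{AR}. By Hoeffding's inequality, it fails with probability at most $2|G|e^{-R/2}<1$. The expander mixing lemma~\cite{AC} states that, for $A,B\subseteq G$,
\begin{equation}\label{eq:mix}
\bigl|\,e(A,B)-\Delta|A||B|/|G|\,\bigr|\le(\Delta/R)\sqrt{|A||B|}.
\end{equation}
A \emph{program with parameter $R$} is built from the following procedures. Its messages are labeled with $R$ and their position in the program.
\begin{itemize}
\item $\Clean(U)$: If more than $R$ tasks of $U$ are open, quit this program. Otherwise, while $U$ has an open task, perform the first one in your team order and send your knowledge to your team. Each iteration is one \emph{action}.
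\item $\Exchange(G)$: Send your knowledge to your neighbors in $G$, using one action per $\ell^{108}$ messages. Then wait until messages of this exchange have arrived along at least $\gamma\Delta$ edges.
\item $\Share(G)$: Run $\Exchange(G)$ exactly $2\lceil\log_R|G|\rceil$ times.
\end{itemize}
Processors that finish $\Share$ need not agree on the open tasks. However, their open tasks lie in one small set, which the algorithm does not need to know.

\begin{lemma}\label{lem:share}
Suppose that the combined knowledge with which any $\gamma|G|/2$ members enter $\Share(G)$ leaves at most $M$ tasks of $U$ open. Then every member that finishes has at most $M$ open tasks in $U$, and all these tasks lie in a single set of size at most $2M/\gamma$.
\end{lemma}
\begin{proof}
Let $B$ be a set of members that finish an exchange, and let $A$ be the set from which they have heard in it. Then $e(A,B)\ge\gamma\Delta|B|$. If $|A|<\gamma|G|/2$, inequality~\eqref{eq:mix} gives $|A|\ge(\gamma R/2)^2|B|\ge R|B|$. Going backward, a member that finishes either half of $\Share(G)$ has the knowledge with which at least $\gamma|G|/2$ members entered that half.

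Thus, each member has at most $M$ open tasks in $U$ when it finishes the first half. Let $Z$ consist of the tasks of $U$ that are open for at least $\gamma|G|/2$ members when they finish the first half. By double counting, $|Z|\le2M/\gamma$. Any task of $U$ that is open for a member after the second half belongs to $Z$.
\end{proof}

The recursive procedure is described in Algorithm~\ref{alg:solve}. It always ends with $\Clean(U)$, so a processor that returns has no open task in $U$. The sequence of operations depends only on $h$ and $R$, and members of a team call $\Clean$ with the same arguments. Apart from its recursive call, the procedure makes $O(1+h/\log R)$ calls to $\Clean$ and $\Exchange$. Since the order is halved until it is at most $\log R$, the total is also $O(1+h/\log R)$.

\begin{algorithm}[ht]
\caption{$\Solve(G,U)$ with parameter $R$, for a member of a group $G$ of order $h$}\label{alg:solve}
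Let $M=2^h$, and let your team be the $b$th team of $G$\;
$\Clean(U\cap S^M_b)$, then $\Share(G)$\;\label{ln:first}
\lIf{$2^h\le R$}{$\Clean(U)$ and return}
Split $G$ into $M'=2^{\lfloor h/2\rfloor}$ groups of order $\lceil h/2\rceil$, and let yours be the $b'$th group $G'$\;
$\Solve(G',U\cap S^{M'}_{b'})$, then $\Share(G)$\;\label{ln:rec}
Let $f=\lfloor h/\log R\rfloor$, and read the first $f\log R$ bits of your team's index in $G$ as digits $x_1,\dots,x_f\in[R]$\;
Let $U_y=U\cap S^R_{x_1}\cap\dots\cap S^R_{x_y}$ for $0\le y\le f$\;
$\Clean(U_f)$\;\label{ln:leaf}
\For{$y=f,f-1,\dots,1$}{
Let $L$ be the union of the $R$ teams of $G$ whose indices agree with yours outside digit $y$\;
$\Exchange(L)$, then $\Clean(U_{y-1})$\;\label{ln:up}}
\end{algorithm}

The dense thread is now defined as follows. If $t>P/z$, it begins with an \emph{opening}. The processor runs Algorithm~\ref{alg:basic} until its prefix has no open task, but announces each task only to the processors whose prefixes contain it. All other dense messages are kept unread until its opening ends.

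Next, let $h_0=\min\{\lceil\log t\rceil,\log(P/z)\}$, and let $G$ be the processor's group of order $h_0$. For $k=0,\dots,\ell$, \emph{program $k$} runs $\Share(G)$ and then $\Solve(G,[t])$, with parameter $R_k=\ell^{36\cdot2^k}$. In each step, the processor takes one action of the lowest-numbered program that has an action available, and idles if there is none. All other transitions are local computation. Thus, the thread sends at most $\ell^{108}$ messages per step.

\begin{lemma}\label{lem:dense}
In every execution, there is a set $H$ of $O(p/\ell^5)$ processors such that the processors outside $H$ take $O(W^*)$ steps of the dense thread in total.
\end{lemma}
\begin{proof}
Let $k$ be the largest index with $R_k^3\le d$, or $k=0$ if there is none, and write $R=R_k$. Then $d<R^6$. Program $k$ makes $m=O(1+\log_Rt)$ calls to $\Clean$ and $\Exchange$, so $m=O(\log_{d+1}(t+1))=O(\ell)$. We put into $H$ the processors that might quit program $k$ or wait long in it.

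\smallskip\noindent\emph{Quitting.}
Call an instance $\Solve(G,U)$ of order $h$ \emph{light} if some set $Z$ of size at most $\ell^{21}2^h$ contains every task of $U$ that is open for a member when it enters. The outermost instances are light. If $t\le P/z$, take $Z=[t]$. Otherwise, apply Lemmas~\ref{lem:cover}(b) and~\ref{lem:share}.

Consider a light instance. Each task lies in at most $\ell^8$ of the sets $S^M_b$. Hence, the fraction of teams with $|Z\cap S^M_b|>R$ is at most $\ell^{29}/R\le\gamma$. Put these teams into $H$. No other team quits at line~\ref{ln:first}. Any $\gamma|G|/2$ members come from at least $\gamma M/2$ teams, so Lemmas~\ref{lem:cover}(a) and~\ref{lem:share} apply. After line~\ref{ln:first}, each member has at most $2^h$ open tasks in $U$, and they all lie in a set $Z_1$ of size at most $2^{h+1}/\gamma$. In particular, nobody quits in the base case.

Similarly, the fraction of subgroups with $|Z_1\cap S^{M'}_{b'}|>\ell^{21}2^{\lceil h/2\rceil}$ is at most $2\ell^8/(\gamma\ell^{21})\le\gamma$. Put these subgroups into $H$. The other recursive instances are light. By the same two lemmas, the open tasks of $U$ after line~\ref{ln:rec} lie in a set $Z_2$ of size at most $2\cdot2^{h/2}/\gamma$.

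A task belongs to $U_f$ for at most a fraction $(\ell^8/R)^f\le R^{-f/2}\le\sqrt R\,2^{-h/2}$ of the teams. Thus, the average of $|Z_2\cap U_f|$ is at most $2\sqrt R/\gamma$. It exceeds $R$ for at most a fraction $2/(\gamma\sqrt R)\le\gamma$ of the teams, which we put into $H$. No other team quits at line~\ref{ln:leaf}.

Nobody quits at line~\ref{ln:up}. Indeed, $|L|=Rz\le R^3$, so this exchange uses the complete graph. A member that finishes it has heard from at least $\gamma R$ teams. A sender whose $y$th digit is $x$ knows that $U_{y-1}\cap S^R_x$ is done. By Lemma~\ref{lem:cover}(a), at most $R$ tasks of $U_{y-1}$ remain open. Over all recursion levels, we have put $O(\ell\gamma P)$ processors into $H$.

\smallskip\noindent\emph{Waiting.}
Consider an instance of $\Exchange(G)$ in program $k$. If fewer than $2\gamma|G|$ members finish sending, put those that do into $H$. Otherwise, let $A$ be the first $2\gamma|G|$ members to finish sending, and let $B$ be the members with fewer than $\gamma\Delta$ edges to $A$. By~\eqref{eq:mix}, $|B|\le|A|/(\gamma R)^2\le|A|$. Put $A\cup B$ into $H$. Every other member waits at most $d$ time units. The instances at one position of the program are disjoint, so in total $|H|=O(\ell\gamma P)=O(p/\ell^5)$.

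\smallskip\noindent\emph{Counting steps.}
The messages omitted in the opening concern tasks outside the recipient's prefix, and would not affect its choices. Hence, the opening behaves as an execution of Algorithm~\ref{alg:basic} in which each processor crashes on finishing its prefix. It takes $O(W^*)$ steps by Theorem~\ref{thm:upper}.

A processor outside $H$ never quits program $k$, and halts when that program ends, if not earlier. If $k\ge1$, it takes $O(\ell R_{k-1}^3)=O(d)$ actions of lower-numbered programs. In each exchange of program $k$, it takes at most $\lceil R^3/\ell^{108}\rceil\le d$ actions and at most $d$ steps while waiting. This accounts for $O(pdm)=O(W^*)$ steps, including all actions of higher-numbered programs.

It remains to count the actions of $\Clean$ in program $k$. If $k\ge1$, each call takes at most $R\le d$ actions, for a total of $O(pdm)$. If $k=0$, fix a team and a call. Let $V$ be the set of open tasks in $U$ just before the first action of this call by any member. Then $|V|\le\min\{R,t\}\le z/\ell$, so $V$ is admissible for the team orders. From $d$ time units after that action, all members know that $U\setminus V$ is done, and Lemma~\ref{lem:steps} applies to the team. Since $\log^*z-\log^*\ell=O(1)$, the team takes $O(zd(1+\log_{d+1}\min\{R,t\}))$ actions in this call. Summing over teams and calls gives
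\[
O\bigl(pd\,(1+\log_Rt)(1+\log_{d+1}\min\{R,t\})\bigr)=O\bigl(pd\,(1+\log_Rt+\log_{d+1}t)\bigr)=O(W^*).\qedhere
\]
\end{proof}

By combining the two threads, we obtain our main theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that does not know $d$, sends $\log^{O(1)}(p+t)$ messages per step, and has work $O(W^*)$ in every execution.
\end{theorem}
\begin{proof}
Take the set $H$ from Lemma~\ref{lem:dense}. Since the threads alternate, the processors outside $H$ take $O(W^*)$ sparse steps. By Lemma~\ref{lem:sparse},
\[
T=T_H+O(W^*)=O(W^*+\ell^5|H|d+T/\ell^2)=O(W^*+T/\ell^2).
\]
As $T$ is finite and $\ell$ is sufficiently large, $T=O(W^*)$. The work is at most $2T+p$.
\end{proof}

\subsection{Lower bound}
For $t\le p$, the algorithm of Theorem~\ref{thm:main} sends $pd\log^{O(1)}p$ messages in total. We show that the factor $d$ is necessary. The reason is that a processor that hears nothing cannot tell whether messages are slow or its recipients have crashed.

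\begin{theorem}\label{thm:msg}
Suppose that a deterministic algorithm does not know the delay and has work at most $W_1$ when the delay is $1$. Then, for every $d\le t$, it sends at least $\frac p2(pd/W_1-1)$ messages in some execution with delay $d$. In particular, if $t\le p$ and the algorithm is work-optimal, it sends $\Omega(pd/\log(t+1))-p/2$ messages.
\end{theorem}
\begin{proof}
Run all processors for $d$ time units without delivering messages, and let $N$ be the number of messages sent. As in the proof of Theorem~\ref{thm:lower}, every processor takes all $d$ steps. Join two processors if one of them sends to the other. By Tur\'an's theorem, this graph has an independent set $I$ with $|I|\ge p/(1+2N/p)$. Now run only the processors of $I$, with delay $1$. They receive nothing during their first $d$ steps, so they behave as before. Hence, $d|I|\le W_1$, which gives the first claim. The second follows because $W_1=O(p\log(t+1))$ for a work-optimal algorithm with $t\le p$.
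\end{proof}

\section{Conclusion and Discussion}
We determined the optimal work of asynchronous Do-All for all numbers of processors and tasks and all message delays. Randomization, knowledge of the delay, and the ability to broadcast improve it by at most a constant factor.

Our bounds count messages rather than bits, and local computation is free. The messages of Algorithm~\ref{alg:basic} contain a single task name, whereas those of Theorem~\ref{thm:main} may contain the entire knowledge of the sender. We do not know whether optimal work can be attained with messages that are both few and short. It also remains open to construct the required tables deterministically in polynomial time, and to determine the exact number of messages needed by a work-optimal algorithm.

\begin{thebibliography}{99}
\bibitem{ABGG} D.~Alistarh, M.~A. Bender, S.~Gilbert, and R.~Guerraoui. How to allocate tasks asynchronously. In \emph{Proc. FOCS}, 2012.
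\bibitem{AC} N.~Alon and F.~R.~K. Chung. Explicit construction of linear sized tolerant networks. \emph{Discrete Mathematics}, 72, 1988.
\bibitem{AR} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures \& Algorithms}, 5, 1994.
\bibitem{AW} R.~J. Anderson and H.~Woll. Algorithms for the certified Write-All problem. \emph{SIAM Journal on Computing}, 26, 1997.
\bibitem{CGKS} B.~S. Chlebus, L.~G\k{a}sieniec, D.~R. Kowalski, and A.~A. Schwarzmann. Doing-it-All with bounded work and communication. \emph{Information and Computation}, 254, 2017.
\bibitem{CK} B.~S. Chlebus and D.~R. Kowalski. Randomization helps to perform independent tasks reliably. \emph{Random Structures \& Algorithms}, 24, 2004.
\bibitem{CKS} B.~S. Chlebus, D.~R. Kowalski, and A.~A. Shvartsman. Collective asynchronous reading with polylogarithmic worst-case overhead. In \emph{Proc. STOC}, 2004.
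\bibitem{DHW} C.~Dwork, J.~Y. Halpern, and O.~Waarts. Performing work efficiently in the presence of faults. \emph{SIAM Journal on Computing}, 27, 1998.
\bibitem{FG} O.~Fischer and R.~Gelles. The task completion problem and its application to crash-resilient computation. arXiv:2605.17961, 2026.
\bibitem{GGGK} C.~Georgiou, S.~Gilbert, R.~Guerraoui, and D.~R. Kowalski. Asynchronous gossip. \emph{Journal of the ACM}, 60, 2013.
\bibitem{GKS} C.~Georgiou, D.~R. Kowalski, and A.~A. Shvartsman. Efficient gossip and robust distributed computation. \emph{Theoretical Computer Science}, 347, 2005.
\bibitem{GS} C.~Georgiou and A.~A. Shvartsman. \emph{Do-All Computing in Distributed Systems: Cooperation in the Presence of Adversity}. Springer, 2008.
\bibitem{KanS} P.~C. Kanellakis and A.~A. Shvartsman. Efficient parallel algorithms can be made robust. \emph{Distributed Computing}, 5, 1992.
\bibitem{KS} D.~R. Kowalski and A.~A. Shvartsman. Performing work with asynchronous processors: Message-delay-sensitive bounds. \emph{Information and Computation}, 203, 2005. Preliminary version in \emph{Proc. PODC}, 2003.
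\bibitem{LW} C.~Lenzen and R.~Wattenhofer. Tight bounds for parallel randomized load balancing. In \emph{Proc. STOC}, 2011.
\end{thebibliography}

\end{document}
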